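# Tightness of the cone relaxation of the H(div) geodesic problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The right-invariant H(div) metric on a diffeomorphism group gives a multidimensional Camassa–Holm equation. Gallouët, Natale and Vialard introduced a convex relaxation of its geodesic problem and left open whether it is tight in dimension $d\ge2$. We prove that it is tight if and only if $d\ge3$ and the domain is simply connected, and we identify the metric completion in that case. For every $d\geq 2$ and every topology, the relaxed action is the lower semicontinuous envelope of the squared distance, and the group has diameter at most $\pi$.

## 1. The problem and the results

Let $\hat M$ be a closed oriented Riemannian manifold of dimension $d\ge2$. Let $M\subset\hat M$ be the closure of a connected open set $M^\circ$ with Lipschitz, possibly empty, boundary. This includes all bounded Lipschitz domains in $\mathbb R^d$. Let $m$ be the volume, normalized by $m(M)=1$. Write $|E|=m(E)$, and write $\|\cdot\|$ for the $L^2$ norm.

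Let $G$ be the group of diffeomorphisms of $M$ smoothly isotopic to the identity. Let $G_c$ be the subgroup for which the isotopy can be supported in a compact subset of $M^\circ$. A path $\varphi_t$ with velocity $u_t=\dot\varphi_t\circ\varphi_t^{-1}$ has speed $|u_t|_H$, where
$$|u|_H^2=\int_M |u|^2+\tfrac14(\operatorname{div}u)^2\,dm .$$
Other positive coefficients reduce to these by rescaling. Let $\operatorname{dist}$ be the geodesic distance and put $\ell(h)=\operatorname{dist}(\mathrm{id},h)$. Then
$$\operatorname{dist}(\varphi,\psi)=\ell(\psi\varphi^{-1}),\qquad \ell(\varphi\psi)\le\ell(\varphi)+\ell(\psi),\qquad \ell(\varphi^{-1})=\ell(\varphi).$$
Moreover, $\ell(h)^2$ is the infimum of the action $\int_0^1|u_t|_H^2dt$ over smooth paths from $\mathrm{id}$ to $h$.

### The square root transform

Bauer, Charon, Klassen, Kurtek, Needham and Pierron [3] show that one square root transform turns every elastic metric on curves into an $L^2$ metric on maps into a cone. They deduce the distance and the completion from this. We follow that strategy for diffeomorphisms, where the cone picture is due to Gallouët and Vialard [10].

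By Nash's theorem, $\hat M$ embeds isometrically in an arbitrarily small Euclidean ball. It therefore embeds in a flat torus contained in a unit sphere $S^{N-1}\subset\mathbb R^N$. Let $\iota:M\to\mathbb R^N$ be the resulting inclusion. With $J$ the Jacobian, put
$$Q\varphi=\sqrt{J\varphi}\;\iota\circ\varphi,\qquad f*\psi=\sqrt{J\psi}\;f\circ\psi .$$
The action $*$ is unitary on $L^2$, and
$$Q(\varphi\psi)=Q\varphi*\psi,\qquad \|\partial_tQ\varphi_t\|=|u_t|_H .$$

For a vector-valued $f\in L^2(\Omega,\mu)$, let $\lambda(f)$ be the image of $|f|^2\mu$ under $f/|f|$. This measure on the unit sphere records the integrals $\int\Phi(f)\,d\mu$ for all continuous, positively 2-homogeneous $\Phi$. Convergence of these measures always means weak convergence. Note that $\lambda(f*\psi)=\lambda(f)$ and $\lambda(Q\varphi)=m$.

A *generalized flow* on a compact interval $I$ is a map $z\in L^2(\Omega,\mu;H^1(I;\mathbb R^N))$, on some finite measure space, with $\lambda(z_t)=m$ for all $t$. Its action is $A(z)=\int_I\|\dot z_t\|^2dt$. Define
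$$\mathcal R(h)=\inf\{A(z):\ I=[0,1],\ \lambda(z_0,z_1)=\lambda(\iota,Qh)\}.$$

This is the relaxation of Gallouët, Natale and Vialard [9]. Indeed, almost every path has the form $z=rx$ with $r\geq0$ and $x\in M$, and $|\dot z|^2=\dot r^2+r^2|\dot x|^2$ is the cone metric. The two constraints are their homogeneous marginal and coupling constraints. One can make $\mu$ a probability measure by scaling $z$.

Clearly $\mathcal R\le\ell^2$. The relaxation is *tight* if equality holds on all of $G$.

### Previous results

For incompressible fluids, Shnirelman [18] proved that Brenier's relaxation [6] is tight on the cube for $d\ge3$ and not for $d=2$; see also [2]. Schiffer and Zizza [17] proved the sharp comparison between the incompressible distance and the $L^2$ distance on the cube for $d\geq3$. These results concern volume-preserving flows. In the H(div) problem, particles also change volume, and they may vanish or appear at the apex of the cone.

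In [9], the equality $\mathcal R=\ell^2$ is obtained for endpoints of short smooth geodesics on convex domains and for a special example on the 2-torus. Di Marino, Natale, Tahraoui and Vialard [8] found the completion and the correct relaxation on an interval. They note that the cone relaxation is not tight for $d=1$, and record tightness in higher dimensions as the open question of [9]. I know of no later resolution. Finite diameter was known for spheres, as a consequence of the work of Bauer and Maor [5].

### New results

**Theorem 1.** For every $M$ as above and every $h\in G$,
$$\mathcal R(h)=\inf\Big\{\liminf_n\ell(h_n)^2:\ h_n\in G,\ \|Qh_n-Qh\|\to0\Big\}.$$

**Theorem 2.**

(a) If $d\ge3$ and $M^\circ$ is simply connected, then $\mathcal R=\ell^2$ on $G$. Moreover, $Q$ identifies the completion of $(G,\operatorname{dist})$ with
$$X=\{q\in L^2(M;\mathbb R^N):\lambda(q)=m\},$$
equipped with the length metric induced by $L^2$.

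(b) If $d=2$, or if $M^\circ$ is not simply connected, there are $h_n\in G_c$ with $\mathcal R(h_n)\to0$ and $\inf_n\ell(h_n)>0$.

**Theorem 3.** If an isotopy $\theta_t$ with $\theta_0=\mathrm{id}$ is supported in a compact set $S\subset M^\circ$, then $\ell(\theta_1)\le\pi|S|^{1/2}$. Moreover, $\operatorname{diam}G\le\pi$.

## 2. Preliminaries

Fix a finite atlas of oriented charts in which $m$ is Lebesgue measure. We take the chart domains to have null boundaries, and the charts to extend past the closures of their domains. Fix disjoint open sets $U_i\subset M^\circ$ of total measure one, each inside a chart. Unless stated otherwise, boxes, balls and affine maps refer to the coordinates on the $U_i$.

We use the following standard results.

* **Disc theorem** [12, Ch. 8, §3]. Let $U$ be a connected oriented manifold without boundary, of dimension at least two. An orientation-preserving embedding into $U$ of a finite disjoint union of closed balls or boxes of $U$ extends to the endpoint of a compactly supported isotopy.
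* **Isotopy extension with parameters** [16]. For such a union $B$, restriction from compactly supported diffeomorphisms of $U$ to embeddings $B\to U$ has the homotopy lifting property for smooth finite-dimensional families.
* **Density** [11, Ch. I, §2]. On a Lipschitz domain, compactly supported smooth fields are H(div)-dense among fields with zero normal trace. This extends to $M$ by a partition of unity.
* **Routing** [1]. Every permutation of the grid $\{1,\dots,l\}^d$ is a product of at most $(2d-1)l$ rounds of disjoint transpositions of neighbours.

We also need an elementary estimate. Suppose that $J>0$ and $\int(J-1)=0$, and put $J_t=1-t+tJ$. Then $J_t\ge t(J-1)_++(1-t)(1-J)_+$. Hence
$$\|\partial_t\sqrt{J_t}\|^2\le\frac{\int(1-J)_+}{4t(1-t)},\qquad\text{where}\quad\int_0^1\frac{dt}{2\sqrt{t(1-t)}}=\frac\pi2. \tag{1}$$
For a path with Jacobians $J_t$, the left side of the inequality equals $\frac14\|\operatorname{div}u_t\|^2$.

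**Lemma 4.** $G_c$ is dense in $(G,\operatorname{dist})$.

*Proof.* Let $\theta_t$ be an isotopy from the identity with velocity $u_t$, and put $v_t=\theta_t^*u_t$. The field $-v_t$ generates $\theta_t^{-1}$. Differentiating the constant $\int (f\circ\theta_t^{-1})J\theta_t^{-1}\,dm$, for smooth $f$, shows that $v_t$ has zero normal trace.

Approximate $v_t$ in $|\cdot|_H$, uniformly in $t$, by a smooth compactly supported family $w_t$. Let $\beta_t$ be the flow of $-w_t$. The path $\theta_t\beta_t$ has velocity $(\theta_t)_*(v_t-w_t)$. Thus $\operatorname{dist}(\beta_1^{-1},\theta_1)=\ell(\theta_1\beta_1)$ is as small as we wish. ∎

The next lemma is a version of the link between square root transforms and unbalanced transport found in [4]. The disc theorem is used in a similar way in [14].

**Lemma 5.** Let $f_n,f\in L^2(M;\mathbb R^k)$ satisfy $\lambda(f_n)\to\lambda(f)$. Then $f_n*\psi_n\to f$ in $L^2$ for some $\psi_n\in G_c$.

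*Proof.* Partition the sphere into Borel sets $Z_1,\dots,Z_p$ of diameter at most $\varepsilon$ with $\lambda(f)$-null boundaries. Put $a_i=|f|1_{\{f/|f|\in Z_i\}}$, and define $b_i$ from $f_n$ in the same way. Then $\|b_i\|\to\|a_i\|$.

For large $n$, approximate $a_i,b_i$ within $\varepsilon/p$ in $L^2$ by nonnegative step functions $a_i',b_i'$ on closed boxes, such that:

* all boxes of the $a_i'$ are disjoint, and so are all boxes of the $b_i'$;
* the square of the step function has the same integral over every box;
* $a_i'$ and $b_i'$ use equally many boxes.

To arrange the last two properties, adjust the heights so that the integrals are rational with equal totals. Then cut the boxes into slabs and shrink these slightly by a common factor.

Map the boxes of $a_i'$ affinely onto those of $b_i'$, and extend to $\psi\in G_c$ by the disc theorem. Then $b_i'*\psi=a_i'$. Choosing $e_i\in Z_i$ and comparing $f,f_n$ with $\sum a_ie_i,\sum b_ie_i$ gives
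$$\|f_n*\psi-f\|\le\varepsilon(\|f\|+\|f_n\|+2).$$
A diagonal argument finishes the proof. ∎

## 3. Proof of Theorem 3

We squeeze the support to almost zero volume, perform the isotopy there, and undo the squeezing. Related arguments for other metrics appear in [5, 7].

Fix $\varepsilon>0$ and a smooth triangulation of $M^\circ$. Take a fine iterated barycentric subdivision, and let $\Delta_1,\dots,\Delta_p$ be its closed $d$-simplices that meet $S$. We may assume that $\sum|\Delta_i|\le|S|+\varepsilon$. In this section, coordinates are those of the finitely many original simplices involved.

**Step 1: free the barycentres.** Let $u_t$ generate $\theta_t$. Points have zero capacity for $d\ge2$, so there is a smooth $\chi$, equal to one near the barycentres, with arbitrarily small $H^1$ norm. The flow $\alpha_t$ of $(\chi\circ\theta_t^{-1})u_t$ agrees with $\theta_t$ near the barycentres, and we can arrange $\ell(\alpha_1)\le\varepsilon$. The isotopy $\theta'_t=\alpha_t^{-1}\theta_t$ is supported in a compact set $S'\subset S$ containing no barycentre.

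**Step 2: collapse the faces.** Near a closed $(d-1)$-face, use coordinates $(y,\zeta)$ in which the face lies in $\{\zeta=0\}$. Take $f\in C_c^\infty(\mathbb R)$ with $f'\le1$ and $f(\zeta)=\zeta$ near $0$. Take a cutoff $0\le\beta(y)\le1$ equal to one near the face. For small $\delta$, put
$$\Gamma_s(y,\zeta)=\big(y,\ \zeta-s\beta(y)\delta f(\zeta/\delta)\big),\qquad0\le s\le1 .$$
For $s<1$, this is a path in $G_c$ with squared speed at most $C\delta/(1-s)$. Hence $\ell(\Gamma_s)\le C\sqrt\delta$. Also, $J\Gamma_1=0$ near the face.

Compose these maps over all faces of the $\Delta_i$ to obtain $F_s=\Gamma^1_s\circ\Gamma^2_s\circ\cdots$. Choose the widths $\delta$ successively, so small that each new factor sends the earlier faces into the open set on which the earlier composition has zero Jacobian. We can thus arrange that $\ell(F_s)\le\varepsilon$ for $s<1$, and that $JF_1=0$ on an open set $W\supset\bigcup\partial\Delta_i$.

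**Step 3: push $S'$ into $W$.** In $\Delta=\Delta_i$, put the origin at the barycentre. Choose a positively 1-homogeneous function $\nu$, smooth and positive away from $0$, and $\eta\in(0,\frac12)$, such that
$$\{\nu\le1\}\subset\operatorname{int}\Delta,\qquad\Delta\setminus W\subset\{\nu<1-\eta\},\qquad S'\cap\Delta\subset\{\nu>\eta\}.$$
Let $\gamma$ be an increasing diffeomorphism of $[0,\infty)$ that is linear near $0$, is the identity on $[1,\infty)$, and satisfies $\gamma(\eta^d)=(1-\eta)^d$. Put
$$\gamma_t=(1-t)\mathrm{id}+t\gamma,\qquad E_t(x)=\big(\gamma_t(v)/v\big)^{1/d}x,\qquad v=\nu(x)^d .$$
The coordinate Jacobian of $E_t$ is $\gamma_t'(v)$. It is affine in $t$, so (1) applies.

Let $\tau=\min(t,1-t)$. The velocity at $y=E_t(x)$ is $\frac{\gamma(v)-v}{d\,\gamma_t(v)}\,y$. We have $|\gamma(v)-v|\le\min(1,\gamma_t(v)/\tau)$ and $\gamma_t(v)=\nu(y)^d$. The squared length of the velocity is therefore at most
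$$(\operatorname{diam}\Delta)^2\,\nu(y)^{2-d}/(d^2\tau).$$
Its integral over $\{\nu\le1\}$ is at most $(\operatorname{diam}\Delta)^2\operatorname{Leb}(\Delta)/\tau$.

Run these isotopies in all the $\Delta_i$ simultaneously. If $m=w\,dx$ in coordinates, the Riemannian and coordinate divergences of $u$ differ by $u\cdot\nabla\log w$. Also, $\sup_\Delta w/\inf_\Delta w\to1$ as the mesh tends to zero. So for a fine enough subdivision, chosen independently of $\nu$ and $\gamma$,
$$\ell(E_1)\le\tfrac\pi2(|S|+\varepsilon)^{1/2}+\varepsilon .$$
By construction, $E_1(S')\subset W$.

**Step 4: run the squeezed isotopy.** Put $H_s=F_sE_1$. As $s\to1$, we have $JH_s\to0$ in $C^2$ on a neighbourhood of $S'$. Nonnegative functions satisfy the interior estimate $|\nabla J|^2\le C\|J\|_{C^2}J$. Hence $QH_s\to0$ in $C^1$ on $S'$.

If $u'_t$ generates $\theta'_t$, the path $t\mapsto H_s\theta'_t$ has speed
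$$\big\|(u_t'\cdot\nabla+\tfrac12\operatorname{div}u_t')QH_s\big\|,$$
which tends to zero uniformly in $t$. Thus $\operatorname{dist}(H_s,H_s\theta_1')\to0$, and $\ell(\theta_1')\le2\ell(H_s)+o(1)$. Altogether,
$$\ell(\theta_1)\le\pi(|S|+\varepsilon)^{1/2}+5\varepsilon.$$
Let $\varepsilon\to0$. The diameter bound follows from Lemma 4. ∎

## 4. Diffeomorphisms close to the identity in L²

**Proposition 6.** Let $\varphi_n\in G_c$ and $Q\varphi_n\to\iota$. There are $c_n\in G_c$ with $\ell(c_n)\to0$ such that $c_n=\varphi_n$ on an open set of measure tending to one.

*Proof.* Fix a small $\varepsilon>0$. Choose finitely many disjoint open cubes, called *cells*, with rational vertices, sides at most $\varepsilon$, and total measure greater than $1-\varepsilon$.

We have $\varphi_n\to\mathrm{id}$ and $J\varphi_n\to1$ in measure. Fix $\varphi=\varphi_n$ with $n$ large. Then the open set
$$O=\{x:\ x\text{ and }\varphi(x)\text{ lie in the same cell},\ |J\varphi(x)-1|<\varepsilon\}$$
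has measure greater than $1-\varepsilon$.

**Step 1: make $\varphi$ piecewise affine.** Take a compact subset of $O$ of measure greater than $1-\varepsilon$, and the cubes of a fine rational grid of mesh $\delta$ that meet it. Shrink them concentrically by a fixed rational ratio, obtaining disjoint closed cubes $B_j$ of total measure greater than $1-\varepsilon$.

On the $j$th grid cube, choose a rational affine map $T_j$ with $T_j-\varphi=O(\delta^2)$ and $DT_j-D\varphi=O(\delta)$. Choose a cutoff $\chi_j$ supported in that cube and equal to one on $B_j$, with $\nabla\chi_j=O(1/\delta)$. Then
$$b=\mathrm{id}+\sum_j\chi_j(\varphi^{-1}T_j-\mathrm{id})$$
is $O(\delta)$-close to the identity in $C^1$.

For small $\delta$, linear interpolation gives $b\in G_c$ and $\ell(b)\le\varepsilon$. We also have $|Jb-1|<\varepsilon$ and $|\det DT_j-1|<\varepsilon$. On $B_j$ we have $\varphi b=T_j$, and $T_j(B_j)$ lies in the same cell as $B_j$.

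**Step 2: remove the linear parts.** Let $\Lambda=DT_j$. The open unit cube contains $(1+o(1))k^d/\det\Lambda$ images under $\Lambda$ of cubes of the grid of mesh $1/k$. Match as many of these as possible with interior grid cubes, and shrink slightly.

The disc theorem gives a compactly supported isotopy $L_t$ of the open unit cube, with $L_0=\mathrm{id}$, having the following property. On each of finitely many disjoint closed cubes of total measure at least $1-\varepsilon$, the map $L_1$ is rational affine with linear part $\Lambda$. In particular, $\int(1-JL_1)_+\le2\varepsilon$.

We now change the path to $L_1$ by Moser's method [15]. Let $\mathcal B$ be a continuous linear right inverse of the divergence, taking smooth mean-zero functions supported in a large subcube to compactly supported smooth fields. For a positive probability density $\rho$ equal to one outside that subcube, let $\mathcal S(\rho)$ be the time-one flow of the $s$-dependent field
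$$\mathcal B(\rho-1)\big/\big((1-s)\rho+s\big).$$
Then $J\mathcal S(\rho)=\rho$ and $\mathcal S(1)=\mathrm{id}$. First follow the volume-preserving path $V_t=L_t\circ\mathcal S(JL_t)^{-1}$. Then follow $V_1\circ\mathcal S(1-t+tJL_1)$, which ends at $L_1$ and satisfies (1).

Tile each $B_j$ with small rescaled copies of its path, and run all copies simultaneously. As the tiles shrink, the velocity tends to zero, while the $L^2$ norm of its divergence stays fixed. Since $\frac\pi2\sqrt2<3$, we obtain $L\in G_c$ with $\ell(L)\le3\sqrt\varepsilon$.

The map $\varphi bL^{-1}$ is a rational translation on each of finitely many disjoint parallelepipeds, of total measure at least $(1-\varepsilon)^3$. Each is translated within its own cell.

**Step 3: realize the translations.** As in Shnirelman's work [18], we use permutations of cubes. Take a grid of mesh $1/k$, where $k$ is a large multiple of all denominators involved. The grid cubes inside the parallelepipeds have total measure greater than $1-3\varepsilon$, and $\varphi bL^{-1}$ translates them to distinct grid cubes. Extend this assignment to a permutation of the grid cubes of each cell. By the routing theorem, it is a product of at most $2d\varepsilon k$ rounds of neighbour exchanges.

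To realize an exchange, work first in $[-1,1]^d$. Put $\nu=(x_1^{2p}+x_2^{2p})^{1/(2p)}$ and consider the field
$$\chi(\nu,x_3,\dots,x_d)\,\nu\,(-\partial_2\nu,\partial_1\nu,0,\dots,0),$$
where $0\le\chi\le1$ has compact support in $(0,1)\times(-1,1)^{d-2}$. This field is smooth and divergence-free, and its length is at most $\sqrt2$.

Where $\chi=1$, all orbits have period $2a$, with $a\le4$ the area of $\{\nu\le1\}\subset\mathbb R^2$. By central symmetry, the time-$a$ map there is the half-turn $(x_1,x_2)\mapsto(-x_1,-x_2)$. Choosing $p$ and $\chi$ suitably, we realize this half-turn outside a closed set of arbitrarily small measure, with uniformly bounded speed and time.

A half-turn of the union of two neighbouring cubes, followed by a half-turn of each, exchanges them by translations. Each round therefore costs at most $C/k$, where $C$ depends only on $M$ and the atlas. All these maps preserve volume, so the exceptional measures add and can be made arbitrarily small in total.

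We obtain $P\in G_c$ with $\ell(P)\le C\varepsilon$ that agrees with $\varphi bL^{-1}$ on an open subset of the parallelepipeds of measure at least $1-4\varepsilon$. Thus $c=PLb^{-1}$ satisfies $\ell(c)\le C\sqrt\varepsilon$, and it agrees with $\varphi$ on an open set of measure at least $1-6\varepsilon$. A diagonal argument concludes the proof. ∎

The hypotheses of Theorem 2(a) are used only in the next proposition.

**Proposition 7.** Suppose that $d\ge3$ and $M^\circ$ is simply connected. If $\varphi_n\in G$ and $Q\varphi_n\to\iota$, then $\ell(\varphi_n)\to0$.

*Proof.* By Lemma 4 and Proposition 6, it suffices to prove the following claim: if $\theta\in G_c$ is the identity on an open set $O$, then $\ell(\theta)\le\pi(1-|O|)^{1/2}$.

Choose a finite disjoint union $B\subset O$ of closed balls, of radii at most $\varepsilon$, with $|B|>|O|-\varepsilon$. A compactly supported isotopy $\theta_t$ from $\mathrm{id}$ to $\theta$ restricts to a loop of embeddings of $B$.

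Taking centres and derivatives identifies this embedding space, up to weak homotopy, with a space of framed configurations in $M^\circ$. The unframed ordered configuration space is simply connected, because $M^\circ$ is simply connected and the diagonals have codimension $d\ge3$. Also, $\pi_1(GL_d^+)=\mathbb Z/2$ is generated by a full rotation in a plane. Our loop is therefore homotopic, with its base point fixed, to one in which each ball either rests or makes one full rotation about its centre.

Extend these rotations to an isotopy $\alpha_t$ by cutting off their generators radially in slightly larger disjoint balls. The resulting field is divergence-free and of size $O(\varepsilon)$. Hence $\ell(\alpha_1)\le C\varepsilon$.

The loop $\alpha_t^{-1}\theta_t|_B$ is contractible. Lifting a contraction gives a compactly supported isotopy from $\mathrm{id}$ to $\alpha_1^{-1}\theta$ that fixes $B$ pointwise. By Theorem 3,
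$$\ell(\theta)\le C\varepsilon+\pi(1-|O|+\varepsilon)^{1/2}.$$
Let $\varepsilon\to0$. ∎

## 5. Approximation of generalized flows

In this section $d\ge2$ and the topology of $M$ is arbitrary. For $q,q'$ on a common finite measure space, with $\lambda(q)=\lambda(q')=m$, define
$$D(q,q')=\inf\Big\{\liminf_n\ell(h_n):\ h_n\in G_c,\ \lambda(\iota,Qh_n)\to\lambda(q,q')\Big\}.$$
This is a lower semicontinuous function of $\lambda(q,q')$.

**Lemma 8.** If $q'\ne0$ almost everywhere, then $D(q,q'')\le D(q,q')+D(q',q'')$.

*Proof.* Assume that the right side is finite. Normalize the measure and realize the joint distribution of the triple on $(M,m)$.

Choose $h_n,k_n$ realizing $D(q,q')$ and $D(q',q'')$ as limits. Lemma 5 gives $\varphi_n,\psi_n\in G_c$ with
$$(Q\varphi_n,Q(h_n\varphi_n))\to(q,q'),\qquad(Q\psi_n,Q(k_n\psi_n))\to(q',q'').$$
Thus $\theta_n=\psi_n(h_n\varphi_n)^{-1}$ satisfies $Q\theta_n\to\iota$. Proposition 6 gives $c_n$ with $\ell(c_n)\to0$ and $c_n=\theta_n$ on an open set $O_n$, where $|O_n|\to1$.

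Put $E_n=(h_n\varphi_n)^{-1}(M\setminus O_n)$. Then
$$\int_{E_n}|Q(h_n\varphi_n)|^2dm=1-|O_n|\to0.$$
Hence $\int_{E_n}|q'|^2dm\to0$. Since $q'\neq0$ almost everywhere, $|E_n|\to0$.

Outside the closed set $E_n$ we have $k_nc_nh_n\varphi_n=k_n\psi_n$. So $Q(k_nc_nh_n\varphi_n)\to q''$ in measure, and also in $L^2$, because all the norms equal one. Therefore $k_nc_nh_n$ is an admissible sequence for $D(q,q'')$. ∎

Call a generalized flow on $I=[t_0,t_1]$ *good* if
$$D(z_{t_0},z_{t_1})^2\le(t_1-t_0)A(z).$$
We will show that every generalized flow is good, using two rules.

* **Limits.** If the $z^n$ are good, $\lambda(z^n_{t_0},z^n_{t_1})\to\lambda(z_{t_0},z_{t_1})$, and $\limsup A(z^n)\le A(z)$, then $z$ is good. This follows from lower semicontinuity.
* **Concatenation.** A nowhere vanishing flow that is good on each interval of a finite partition is good. This follows from Lemma 8 and Cauchy–Schwarz.

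A *$k$-phase flow* consists of smooth paths $g^a_t$ in $G_c$, with a common compact support in $M^\circ$, and smooth functions $\rho^a_t>0$ with $\sum_{a=1}^k\rho_t^a=1$. It defines a generalized flow on $k$ disjoint copies of $M$ by
$$z^a_t=\sqrt{\rho^a_t\circ g^a_t}\;Qg^a_t.$$
If $u^a$ is the velocity of $g^a$, then
$$A(z)=\sum_a\int_I\!\int_M\rho^a|u^a|^2+\frac{(s^a)^2}{4\rho^a}\,dm\,dt,\qquad s^a=\partial_t\rho^a+\operatorname{div}(\rho^au^a).\tag{2}$$
Composing $g^a_t$ on the right with a fixed element of $G_c$ changes neither the action nor the endpoint measure. We may thus assume that $g^a_{t_0}=\mathrm{id}$.

**Proposition 9.** Every $k$-phase flow is good.

*Proof.* The case $k=1$ is immediate. Assume the result for $k-1$. We merge the first two phases. Put
$$\sigma=\rho^1+\rho^2,\qquad\bar u=\frac{\rho^1u^1+\rho^2u^2}\sigma,\qquad j=\rho^1(u^1-\bar u)=-\rho^2(u^2-\bar u),$$
and let $\bar g_t$ be the flow of $\bar u$.

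A *lamination* is a finite family of disjoint open sets $V_i\subset M^\circ$ of total measure one, each with smooth coordinates $(y,\zeta)\in\mathbb R^{d-1}\times\mathbb R$. A family of vector fields is *tangent* to it if the fields are supported in one compact subset of $\bigcup V_i$ and are annihilated by $d\zeta$. Diffeomorphisms carry laminations to laminations.

**Case 1: the fields $\bar g_t^*j_t$, $t\in I$, are tangent to a lamination.** We arrange the two phases in thin alternating layers.

The fields $w^a_t=\bar g_t^*(u^a_t-\bar u_t)$, $a=1,2$, are also tangent to the lamination. For $c\in[-1,1]$, let $f_{t,c}$ be the flow of
$$w_{t,c}=\tfrac{1+c}2w^1_t+\tfrac{1-c}2w^2_t,$$
and put $g_{t,c}=\bar g_tf_{t,c}$. Then $g_{t,1}=g^1_t$ and $g_{t,-1}=g^2_t$.

Choose a smooth 1-periodic function $\kappa$ with mean zero and $|\kappa|\le1$, and let $\hat\kappa$ be a periodic primitive. Choose $\beta\in C_c^\infty(\bigcup V_i)$ with $0\le\beta\le1$ and $\beta=1$ near the supports of the $w^a$. Put $b_t=((\rho_t^1-\rho_t^2)/\sigma_t)\circ\bar g_t$, so that $\sup|b|<1$. Define
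$$F^n_t(x)=f_{t,\kappa(n\zeta(x))}(x),\qquad T^n_t(y,\zeta)=\big(y,\ \zeta+n^{-1}(\beta b_t)(y,\zeta)\,\hat\kappa(n\zeta)\big),$$
both extended by the identity.

The map $F^n_t$ is the flow of $w_{t,\kappa(n\zeta)}$. It preserves $\zeta$, so its derivative is block triangular. Hence $JF^n_t(x)=Jf_{t,c}(x)$, with $c=\kappa(n\zeta(x))$. The coordinate Jacobian of $T^n_t$ is
$$1+\beta b_t\,\kappa(n\zeta)+n^{-1}\hat\kappa(n\zeta)\,\partial_\zeta(\beta b_t).$$
It is positive for large $n$, so $T^n_t\in G_c$.

Replace phases 1 and 2 by one phase with density $\sigma$ and path $\bar g_tT^n_tF^n_t$. The resulting $(k-1)$-phase flow is good. Let $Z^n_t$ denote its new component.

Both $\zeta$ and $\beta$ are constant along the trajectories of $F^n_t$, so differentiating in time produces no factor $n$. The Jacobian formulas therefore give
$$Z^n_t(x)=Y_t\big(x,\kappa(n\zeta(x)),\beta(x)\big)+O(1/n)$$
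in $C^1(I)$, uniformly in $x\in\bigcup V_i$. Here
$$Y_t(x,c,\omega)=\sqrt{\big(\sigma_t+c\omega(\rho^1_t-\rho^2_t)\big)(g_{t,c}(x))}\;Qg_{t,c}(x).$$
The function $Y$ is smooth on $I\times M\times[-1,1]\times[0,1]$ and does not depend on the choices of $\kappa$ and $\beta$. Moreover,
$$Y(x,1,1)=\sqrt2\,z^1(x),\qquad Y(x,-1,1)=\sqrt2\,z^2(x).$$

Let $\Psi$ be either the action of a path or a continuous 2-homogeneous function of its two endpoints. Periodic averaging gives
$$\int_M\Psi(Z^n)\,dm\longrightarrow\int_M\int_0^1\Psi\big(Y(x,\kappa(s),\beta(x))\big)\,ds\,dm .$$
Let $\beta\to1$ almost everywhere, and let $\kappa$ tend almost everywhere to a square wave taking the values $\pm1$ on half a period each. By homogeneity, the right side tends to $\int_M(\Psi(z^1)+\Psi(z^2))\,dm$. The limit rule settles Case 1.

**Case 2: the general case.** We reduce to Case 1 by rapid switching in time.

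Fix a small $\eta>0$ and put $v_t=\bar g_t^*j_t$. Choose $v^0_t$, piecewise constant in $t$, with $\sup_t\|v_t-v^0_t\|\le\eta$, such that each value is a finite sum of constant vectors times cutoffs in disjoint boxes. Each value is tangent to a lamination: rotate the coordinates in each box, and complete the boxes to a family of full measure using the $U_i$.

Using a fixed partition of unity, write $v-v^0=\sum_{l=1}^Lv^l$, where each $v^l$ is a multiple of one coordinate field in one chart. The number $L$ does not depend on $\eta$, and $\|v_t^l\|\le C\eta$. Since $d\geq2$, each $v^l$ is tangent to a lamination.

Put $p_0=1-\eta$ and $p_l=\eta/L$ for $l\ge1$. Divide $I$ into $n$ equal intervals, and each of these into pieces of relative lengths $p_0,\dots,p_L$. On the $l$th piece, put $\tilde j_t=(\bar g_t)_*v^l_t/p_l$.

For fixed $\eta$, these fields are bounded in every $C^r(M)$. As $n\to\infty$,
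$$\sup_t\Big\|\int_{t_0}^t(\tilde j-j)\Big\|_{C^r}\to0,\qquad\limsup_n\int_I\|\tilde j-j\|^2dt\le C\eta .\tag{3}$$
The first statement holds because $\sum_lp_l(v^l/p_l)=v$. For the second, note that $\|\tilde j-j\|=O(\eta)$ on the pieces with $l=0$. On the other pieces, whose total length is $O(\eta)$, this norm is $O(1)$.

Define
$$e_t=-\operatorname{div}\int_{t_0}^t(\tilde j-j),\qquad\tilde\rho^1=\rho^1+e,\qquad\tilde\rho^2=\rho^2-e,$$
$$\tilde u^1=\bar u+\tilde j/\tilde\rho^1,\qquad\tilde u^2=\bar u-\tilde j/\tilde\rho^2 .$$
By (3), $e\to0$ in every $C^r(M)$, uniformly in $t$. So the new densities are positive for large $n$. The quantities $\sigma$ and $\bar u$ are unchanged.

On each interval of a finite partition, the modified flow falls under Case 1. (Restarting $\bar g$ at a new initial time only transports the lamination.) It is therefore good by concatenation.

Its sources in (2) are
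$$\tilde s^1=s^1+\operatorname{div}(e\bar u),\qquad\tilde s^2=s^2-\operatorname{div}(e\bar u).$$
Thus (2) and (3) give $\limsup_nA(\tilde z)\le A(z)+C\sqrt\eta$.

The fields $\tilde u^a$ are bounded in every $C^r(M)$. Integration by parts in (3) shows that the time primitives of $\tilde u^a-u^a$ tend to zero in every $C^r(M)$. Gronwall's lemma, applied to the flow equation and its spatial derivative, then gives convergence of the flows in $C^1$. So the endpoints of $\tilde z$ converge to those of $z$. Apply the limit rule, letting $n\to\infty$ and then $\eta\to0$. ∎

**Proposition 10.** Every generalized flow on $[0,1]$ is good.

*Proof.* We replace $z$ by finitely many moving bumps, and add a resting phase that absorbs the error in the density.

**Step 1: finitely many smooth paths.** Smooth paths $rx$ with $r>0$ are $H^1$-dense among paths in the cone over $M$. To see this, take such an $H^1$ path $rx$. The compact set $\{r\ge\varepsilon\}$ is covered by finitely many disjoint closed intervals on which $r>0$. Hence there is an $H^1$ path $\tilde x$ in $M$ that agrees with $x$ on this set. By dominated convergence,
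$$\big((r-\varepsilon)_++\varepsilon'\big)\tilde x\to rx\quad\text{in }H^1$$
as $\varepsilon'\to0$ and then $\varepsilon\to0$. Finally, push $\tilde x$ slightly into $M^\circ$ and smooth both factors.

Consequently, $z$ is a limit in $L^2(\Omega;H^1)$ of maps $z'$ taking finitely many values $r_ax_a$, $1\le a\le k$, with $r_a>0$ and $x_a$ smooth. Let $\mu_a$ be the measure of the set on which the $a$th value is taken.

**Step 2: a smoothing kernel.** Fix a small $\eta>0$. Choose a diffeomorphism $P$ of $\hat M$, $C^1$-close to the identity, with $P(M)\subset M^\circ$. The short-time flow of a smooth field pointing strictly into the Lipschitz domain will do.

Let $K(x,\cdot)$ be the $m$-density of the image under $\exp_{P(x)}$ of a fixed smooth radial probability density on the tangent ball of radius $\delta$. Take $P$ close enough to the identity and then $\delta$ small. The kernel $K$ is then smooth, its supports for $x\in M$ lie in one compact subset of $M^\circ$, and
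$$\varrho(y):=\int_MK(x,y)\,dm(x)\le1+\eta .$$

Extend $K$ smoothly in $x$ to the sphere, and then 2-homogeneously to a function $\hat K$ on $\mathbb R^N\times M$. Its gradient in the first variable is Lipschitz, uniformly in the second. Since $\lambda(z_t)=m$,
$$\int\hat K(z_t,y)\,d\mu=\varrho(y)\quad\text{for all }t.$$
As $z'\to z$, the functions $\varrho'_t(y)=\int\hat K(z'_t,y)\,d\mu$ therefore satisfy
$$\varrho'\to\varrho\ \text{ uniformly},\qquad\partial_t\varrho'\to0\ \text{ in }L^2([0,1]\times M).\tag{4}$$

**Step 3: the phases.** For $1\le a\le k$, put
$$\rho^a_t=(1-\eta)\mu_ar_a(t)^2K(x_a(t),\cdot).$$
Let $\Pi_t$ be parallel transport along $P(x_a(t))$. Extend the motion
$$\exp_{P(x_a(0))}v\longmapsto\exp_{P(x_a(t))}\Pi_tv,\qquad|v|\le\delta,$$
to a compactly supported isotopy $g^a_t$.

This isotopy transports the bump $K(x_a(t),\cdot)m$, so $s^a=2(\dot r_a/r_a)\rho^a$. By the Jacobi equation, $|u^a|\le(1+\eta)|\dot x_a|$ on the bump, provided that $P$ is close enough to the identity and $\delta$ is small. These conditions do not depend on $z'$. The total action of these phases is thus at most $(1+\eta)^2A(z')$.

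Add a resting phase with $g^0_t=\mathrm{id}$ and $\rho^0_t=1-(1-\eta)\varrho'_t$. The densities now sum to one. Take $z'$ close enough to $z$. By (4), we have $\rho^0\ge\eta^2/2$, and the resting phase has action at most $\eta$ and mass at most $2\eta$ at all times.

To make all densities positive, add a small $\varepsilon$ to each $\rho^a$ with $a\ge1$, and subtract $k\varepsilon$ from $\rho^0$. The endpoints converge as $\varepsilon\to0$. The action increases by at most $O(\varepsilon)$, because
$$\frac{(s+\varepsilon\operatorname{div}u)^2}{\rho+\varepsilon}\le\frac{s^2}\rho+\varepsilon(\operatorname{div}u)^2,$$
with the convention $0/0=0$. The resulting flows are good by Proposition 9.

Now let $\eta\to0$, making the successive choices so that $P\to\mathrm{id}$, $\delta\to0$, $z'\to z$ and $\varepsilon\to0$. The particles of the $a$th bump stay uniformly close to $x_a(t)$, and their masses are proportional to $r_a(t)^2$. The mass of the resting phase tends to zero. Hence the endpoint measures converge to $\lambda(z_0,z_1)$, and the limit rule applies. ∎

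## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Extend $Qh$ to a continuous, positively 1-homogeneous map $H:\mathbb R^N\to\mathbb R^N$. Testing against $(a,b)\mapsto|b-H(a)|^2$ shows that $\lambda(\iota,Qh_n)\to\lambda(\iota,Qh)$ implies $Qh_n\to Qh$. The converse is clear. By Lemma 4, the right side in Theorem 1 is therefore $D(\iota,Qh)^2$. Proposition 10 shows that it is at most $\mathcal R(h)$.

For the reverse inequality we use a rescaling and compactness argument like that of [9]. Let $z^n=Q\varphi^n$ be smooth paths from $\iota$ to $Qh_n\to Qh$ whose actions converge to a finite limit. Let $\mathbb B$ be the closed unit ball of $H^1([0,1];\mathbb R^N)$, which is compact in the uniform topology. Let $\mu_n$ be the image of $\|z^n(x)\|_{H^1}^2\,dm(x)$ under
$$x\mapsto z^n(x)/\|z^n(x)\|_{H^1}\in\mathbb B.$$
The masses $1+A(z^n)$ are bounded, so a subsequence converges weakly to a measure $\mu$.

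The marginal and endpoint constraints pass to the limit, since they involve continuous 2-homogeneous functions. The action is lower semicontinuous on $\mathbb B$. Thus the identity map on $(\mathbb B,\mu)$ is a competitor for $\mathcal R(h)$ with action at most $\lim A(z^n)$. ∎

### Proof of Theorem 2(a)

We have
$$\|Q(\psi\varphi^{-1})-\iota\|=\|Q\psi-Q\varphi\|\le\operatorname{dist}(\varphi,\psi).$$
By Proposition 7, $\operatorname{dist}$ and the $L^2$ distance are therefore uniformly equivalent on $G$. In particular, $\ell$ is $L^2$-continuous, and Theorem 1 gives $\mathcal R=\ell^2$.

The set $X$ is closed in $L^2$. Lemma 5, with $f_n=\iota$, shows that $Q(G_c)$ is dense in $X$. So $X$ is the completion, and $\operatorname{dist}$ extends continuously to it.

This extension equals $D$. Indeed, suppose that $\lambda(\iota,Qh_n)\to\lambda(q,q')$. Lemma 5 gives $\varphi_n$ with $(Q\varphi_n,Q(h_n\varphi_n))\to(q,q')$, and so $\ell(h_n)\to\operatorname{dist}(q,q')$.

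A rectifiable curve in $X$, parametrized at constant speed, is a generalized flow. By Proposition 10, its length is at least the distance between its endpoints. Conversely, the induced length metric is at most $\operatorname{dist}$ on $Q(G)$. This inequality extends to $X$ by concatenating paths along rapidly convergent sequences. ∎

### Proof of Theorem 2(b)

Let $l=1$ if $M^\circ$ is not simply connected, and $l=4$ otherwise. Let $Y$ be the path-connected space of ordered $l$-tuples of distinct points of $M^\circ$.

There is a smooth noncontractible loop in $Y$, based at some $(p_1,\dots,p_l)$, along which only the first point moves. This is clear for $l=1$. For $l=4$, the surface $M^\circ$ is homeomorphic to the plane or the sphere. Let $p_1$ make a small circuit around $p_2$. A suitable cross-ratio of the four points then has winding number $\pm1$ about $0$.

**Construction.** Choose further distinct points $p_0,p_{l+1},\dots,p_{2l}$ away from this motion. Extend the motion to a compactly supported isotopy $\theta_t$ that is the identity near every $p_i$ with $i\ne1$. Since $\theta_1$ preserves orientation, a final local isotopy fixing $p_1$ makes $\theta_1$ the identity near $p_1$ as well. Fix disjoint small closed balls $B_i$ about the $p_i$, on which these identities hold.

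Let $\varepsilon>0$. In the connected manifold $M^\circ\setminus\bigcup_{i\ge1}B_i$, choose finitely many disjoint closed boxes covering all but measure $\varepsilon$. The disc theorem gives a compactly supported diffeomorphism $\psi$ of this manifold such that $\psi^{-1}$ maps the boxes into $B_0$. Extend $\psi$ by the identity, and put
$$h_t=\psi\theta_t\psi^{-1},\qquad h=h_1.$$
Then $h$ is the identity on the boxes and on $B_1,\dots,B_{2l}$. Its support $S$ satisfies $|S|\le\varepsilon$ and $h(S)=S$.

**The relaxed action is small.** Define a flow on the disjoint union of $M$ and a second copy of $S$:

* On $M\setminus S$, put $z_t=\iota$.
* On $S\subset M$, put $z_t=\cos(\pi t)\,\iota$ for $t\le\frac12$, and $z_t=|\cos(\pi t)|\,Qh$ for $t\ge\frac12$.
* On the second copy of $S$, put $z_t=\sin(\pi t)\,\iota$.

This flow is admissible and has action $\pi^2|S|$. Hence $\mathcal R(h)\le\pi^2\varepsilon$.

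**The true distance is not small.** Fix smaller closed balls $B_i'\subset\operatorname{int}B_i$. Let $\varphi_t$ be any smooth path from $\mathrm{id}$ to $h$, with action $A$. For each $1\le i\le 2l$ there is a point $x_i\in B_i'$ with
$$\int_0^1|\partial_tQ\varphi_t(x_i)|^2dt\le A/|B_i'|.$$
It follows that $|\varphi_t(x_i)-x_i|\le2(A/|B_i'|)^{1/2}$ in $\mathbb R^N$ for all $t$. So there is $c>0$, independent of $\varepsilon$, such that $A<c^2$ forces every loop $t\mapsto\varphi_t(x_i)$ to stay in $B_i$.

Suppose that $A<c^2$. Follow $h_t$, and then follow $\varphi_t$ backwards. This is a loop of diffeomorphisms. Under it, the tuple $(x_1,\dots,x_l)$ traces a noncontractible loop in $Y$, because that loop is freely homotopic to the $\psi$-image of the original one. The tuple $(x_{l+1},\dots,x_{2l})$ traces a contractible loop.

But $Y$ is path-connected, so all tuples trace freely homotopic loops under a loop of diffeomorphisms. This contradiction proves that $\ell(h)\ge c$. Taking $\varepsilon=1/n$ completes the proof. ∎

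In the cases of Theorem 2(b), the distance is nondegenerate [13] and bounded by $\pi$, but it retains winding information that $\mathcal R$ does not see. We do not give a formula for it in those cases.
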